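# Two Finalists Suffice: Sharp Bounds for Contests with Pre-Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Li, Li, Qi and Yu study contests that shortlist the strongest contestants and announce the cut-off score. For linear costs, they show that a two-finalist winner-take-all contest asymptotically maximizes the expected highest performance within this family. We prove that it is asymptotically optimal among all admission rules, all public or private disclosure policies, all rank-order prize vectors and all equilibria. This holds for every log-concave cost function, including every power cost. Within the original family and for linear costs, we also remove the asymptotics. Two finalists are exactly optimal for every population size and every regular ability distribution. For arbitrary distributions they achieve at least a fraction $c_*\approx0.942$ of the optimum, and this constant is sharp.

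## 1. Setting and previous results

There are $n$ contestants with abilities $x_i>0$. An admitted contestant chooses a performance $q_i\ge0$ at cost $g(q_i)/x_i$, where $g$ is an increasing bijection of $[0,\infty)$. The $j$-th highest performer receives $V_j$, where $V_1\ge V_2\ge\dots\ge0$ and $\sum_jV_j\le1$. Ties are broken by any rule. The designer maximizes $\mathbb E M$, where $M$ is the highest performance.

In a **cut-off contest** [1], abilities are i.i.d. with a continuous distribution function $F$. The top $m\ge2$ contestants are admitted, and the $(m+1)$-st highest ability is announced. The case $m=n$ means no pre-selection. These contests are evaluated at their symmetric equilibrium. Let $H_{n,m}$ denote $\mathbb EM$ for the linear cost $g(q)=q$ and the winner-take-all prize $V_1=1$.

Liu et al. [1] assume that abilities lie in $(0,\bar x]$, that the density is positive and continuous, and that the quantile function has bounded derivative. For linear cost they prove the following.

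- Winner-take-all is optimal for each $m$.
- **Main theorem.** Among cut-off contests, $m=2$ is optimal as $n\to\infty$, and $H_{n,2}\to\frac23\bar x$. This is $4/3$ times the limiting value without pre-selection.
- For uniform $F$, the choice $m=2$ is optimal for every $n$.

They also give a numerical example in which $m=2$ is not optimal at finite $n$, and they leave nonlinear costs open.

Sun, Sun, Yan and Jin [2] study shortlists with an undisclosed cut-off. They characterize when a symmetric increasing equilibrium exists, and show that two finalists are then best for winner-take-all prizes. The $\Theta(\log n)$ gain stated for that model in [3] cannot occur in equilibrium with bounded abilities, as Theorem 1 below shows. Pavlov [4] studies correlated and communication equilibria of single-prize all-pay auctions. I know of no earlier sharp bound on the highest performance over all admission and disclosure policies.

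## 2. New results

A **policy** observes all abilities and chooses, possibly at random, a set of admitted contestants, a publicly announced prize vector, and a private signal for each contestant. An admitted contestant knows her ability, her admission, the prizes and her signal. She need not know who or how many others were admitted.

An **equilibrium** is any Bayesian Nash equilibrium, possibly mixed, asymmetric or non-monotone. That is, almost surely each admitted contestant maximizes her expected payoff given her information.

Throughout, $Z$ is a random variable with density $2z$ on $[0,1]$.

**Theorem 1 (universal bound).** Let $n$ be arbitrary, and let the abilities have any joint distribution on $(0,\bar x]^n$. Consider any policy and any equilibrium.

(a) If $\log g$ is concave, then $\mathbb EM\le\mathbb E\,g^{-1}(\bar xZ)$. For linear cost this reads $\mathbb EM\le\frac23\bar x$.

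(b) If there is a single prize, then for every $g$, the variable $M$ is first-order stochastically dominated by $g^{-1}(\bar xZ)$.

**Theorem 2 (optimality among all policies).** Let the abilities be i.i.d. with continuous $F$, whose support has supremum $\bar x<\infty$. Let $\log g$ be concave. As $n\to\infty$, the two-finalist winner-take-all cut-off contest attains the bound of Theorem 1(a), so it is asymptotically optimal among all policies. The ratio of its value to that of the best contest without pre-selection tends to
$$\frac{\int_0^12z\,g^{-1}(\bar xz)\,dz}{\int_0^1g^{-1}(\bar xz)\,dz}.$$
For $g(q)=q^p$ with $p>0$, this ratio is $(2p+2)/(2p+1)$.

The main theorem of [1] is the case $p=1$, with the comparison restricted to cut-off contests. Log-concavity cannot be dropped, or replaced by convexity (Section 4).

The remaining results concern linear cost and finite $n$, and they allow unbounded abilities. Following [5], call $F$ **quasi-regular** if $v(1-F(v))/F(v)$ is nonincreasing on its support. This class contains all distributions that are regular in Myerson's sense, and hence all distributions with increasing hazard rate.

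**Theorem 3 (exact optimality).** For every continuous quasi-regular $F$ and every $n\ge3$,
$$H_{n,2}>H_{n,3}>\dots>H_{n,n}.$$

This covers all three distributions for which [1] observes the optimality of $m=2$ numerically. For general $F$, define
$$u_2(s)=\frac12+\frac12\int_0^\infty\frac{e^{-sy}}{(1+y)^2}\,dy,\qquad u_\infty(s)=\frac{1-e^{-s}}s,$$
$$c_*=\inf_{r>0}\frac{\int_0^rse^{-s}u_2(s)\,ds}{\int_0^rse^{-s}u_\infty(s)\,ds}.$$
Letting $r\to0$ shows that $c_*\le1$. Numerical evaluation gives $c_*\approx0.942$, attained near $r=0.27$. The proofs do not use this numerical value.

**Theorem 4 (sharp guarantee for every distribution).** For every continuous $F$ and all $2\le m\le n$, we have $H_{n,2}\ge c_*H_{n,m}$. No larger constant has this property.

By Lemma 3 below, winner-take-all is optimal for each $m$. Theorems 3 and 4 therefore compare two finalists with every cut-off contest.

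## 3. Proof of Theorem 1

We add up equilibrium constraints along suitably weighted deviations. Bergemann, Brooks and Morris [6] used an approach of this kind for first-price auctions.

Call $b_i=g(q_i)/\bar x$ the *bid* of contestant $i$. Her cost is $c_ib_i$, where $c_i=\bar x/x_i\ge1$. Put $h(b)=g^{-1}(\bar xb)$. Let $B_1\ge B_2\ge\cdots$ be the ordered bids, padded with zeros, so that $M=h(B_1)$.

The prizes are public, so we condition on them and treat them as fixed. Bidding zero gives a nonnegative payoff, so $B_1\le V_1$ almost surely.

If $\log g$ is concave, then $t\mapsto h(e^t)$ is convex. Equivalently, $bh'(b)$ is nondecreasing. Derivatives are one-sided where necessary.

### 3.1 Two lemmas

The first lemma is a form of the classical weak majorization inequality.

**Lemma 1.** Let $h$ be continuous and increasing, with $h(0)=0$ and $h(e^t)$ convex. Let $\alpha\ge0$ and $\beta>0$ be nondecreasing on $(0,1)$. Then $\int_0^1h(\alpha)\le\int_0^1h(\beta)$ under either of the following conditions:

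(i) $\int_u^1\log(\alpha/\beta)\le0$ for all $u\in[0,1)$;

(ii) $\alpha\le R\beta$ for a nonincreasing function $R$ with $\int_0^1R\le1$.

*Proof.* Condition (ii) implies (i), because $\log(\alpha/\beta)\le R-1$ and $\int_u^1(R-1)\le0$.

Assume (i). The function $h$ is a positive mixture of the functions $b\mapsto(\log(b/c))_+$ with $c>0$, so it suffices to treat one of these. Up to an endpoint, $\{\alpha>c\}$ is an interval $(u,1)$. Hence
$$\int_0^1\Big(\log\frac\alpha c\Big)_+\le\int_u^1\log\frac\alpha\beta+\int_u^1\Big(\log\frac\beta c\Big)_+\le\int_0^1\Big(\log\frac\beta c\Big)_+.\qquad\square$$

Write $w=V_2$ and $\Delta=V_1-V_2$. The budget constraint gives $2w+\Delta\le1$. When $\Delta>0$, put
$$Z_j=\frac{(B_j-w)_+}{\Delta}\in[0,1],\qquad\kappa=\max\Big\{1,\frac1{2\Delta}\Big\}.$$

**Lemma 2.** Let $H$ and $A\ge0$ be continuous on $[0,1]$. Let $I$ be convex and $C^1$, with $I(0)=I'(0)=0$. Suppose that for a constant $v$ and all $z\in[0,1]$,
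$$H(z)+(1-z)A(z)-I(z)=v,\qquad\kappa I'(z)-zA(z)-I(z)=0.\tag{1}$$
Then $\mathbb EH(Z_1)\le v$.

*Proof.* Each contestant's conditional expected prize is at least her bid $b$. When $b>w$, multiply this inequality by $A((b-w)/\Delta)$, which she knows. Take expectations and sum over contestants. Since $V_j\le w$ for $j\ge2$, we obtain
$$\mathbb E\Big[(1-Z_1)A(Z_1)-\sum_{j\ge2}Z_jA(Z_j)\Big]\ge0.\tag{2}$$
Including the event $Z_1=0$ here only adds a nonnegative term.

Next fix $y>0$. For each contestant separately, consider the deviation from $b_i$ to $\min(b_i,y)$. It saves her at least $(b_i-y)_+$ in cost.

Suppose that exactly $r$ bids are at least $y$. A contestant of rank $j\le r$ who deviates still has rank at most $r$. The prize losses from these unilateral deviations therefore sum to at most $\sum_{j\le r}(V_j-V_r)$. This sum is $0$ for $r\le1$, equals $\Delta$ for $r=2$, and is at most $1\le(r-1)/2$ for $r\ge3$. In every case it is at most $\kappa\Delta(r-1)_+$.

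No deviation is profitable. Taking $y=w+\Delta t$ with $t>0$ gives
$$\mathbb E\sum_{j\ge1}(Z_j-t)_+\le\kappa\sum_{j\ge2}\mathbb P(Z_j\ge t).$$
Integrating against the positive measure $dI'(t)$ yields
$$\mathbb E\Big[\kappa\sum_{j\ge2}I'(Z_j)-\sum_{j\ge1}I(Z_j)\Big]\ge0.\tag{3}$$
Add the left sides of (2) and (3) to $\mathbb EH(Z_1)$. By (1), the total is $v$. $\square$

### 3.2 Part (a) when $\Delta\ge1/2$

Here $\kappa=1$. Define
$$H(z)=h(w+\Delta z),\qquad v=\mathbb EH(Z),\qquad\varphi(z)=z(H(z)-v),$$
$$I(z)=\frac1{1-z}\int_z^1\varphi(s)\,ds=\int_0^1\varphi\big(z+(1-z)t\big)\,dt,\qquad A=v-H+I'.$$

**Conditions on $I$.** With $b=w+\Delta z$, we have $zH'(z)=\frac{\Delta z}{w+\Delta z}\,bh'(b)$, which is nondecreasing. Thus $\varphi'=H-v+zH'$ is nondecreasing and bounded. It follows that $\varphi$ and $I$ are convex and Lipschitz. Moreover,
$$(1-z)I'=I-\varphi.\tag{4}$$
So $I'$ is continuous on $[0,1)$, and being monotone and bounded, it extends continuously to $1$. The choice of $v$ gives $I(0)=0$, and then (4) gives $I'(0)=0$.

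**The identities.** Equation (4) gives $(1-z)A=I-(H-v)$ and $I'-zA-I=0$. These are the two identities in (1).

**Nonnegativity of $A$.** Fix $z\in(0,1)$ and put $\delta=H(z)-v$. We must show that $I(z)\ge\delta$. Since $I\ge0$, we may assume $\delta>0$.

Let $k=zH'(z)$. As $H$ is convex in $\log z$,
$$H(s)\ge H(z)+k\log(s/z)\qquad(0<s\le1).$$
Averaging with density $2s$ gives $v\ge H(z)-k/2$, so $k\ge\delta$. For $s\ge z$ we have $s\log(s/z)\ge s-z$, and therefore
$$\varphi(s)\ge s\delta+k(s-z)\ge\delta(2s-z).$$
The average of the right side over $[z,1]$ is $\delta$. Hence $I(z)\ge\delta$.

**Conclusion.** Lemma 2 gives $\mathbb Eh(B_1)\le\mathbb EH(Z_1)\le\mathbb Eh(w+\Delta Z)$. Apply Lemma 1(ii) with
$$\alpha(u)=w+\Delta\sqrt u,\qquad\beta(u)=\sqrt u,\qquad R(u)=\Delta+w/\sqrt u.$$
Since $\int_0^1R=\Delta+2w\le1$, we get $\mathbb Eh(w+\Delta Z)\le\mathbb Eh(Z)$.

### 3.3 Part (a) when $\Delta<1/2$

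We first show that
$$B_1\le\tfrac34,\qquad\mathbb EB_1\le2-\sqrt2<\tfrac{75}{128}.\tag{5}$$
We have $B_1\le V_1\le(1+\Delta)/2$. This proves the first bound, and also the second when $\Delta=0$.

For $\Delta>0$ we have $\kappa=1/(2\Delta)$. The functions
$$H(z)=z,\qquad I(z)=\frac{z^2}{2\kappa+1},\qquad A(z)=\frac{2\kappa-z}{2\kappa+1}$$
satisfy the hypotheses of Lemma 2 with $v=2\kappa/(2\kappa+1)=1/(1+\Delta)$. Consequently,
$$\mathbb EB_1\le\frac{1-\Delta}2+\frac\Delta{1+\Delta}=2-\Big(\frac{1+\Delta}2+\frac1{1+\Delta}\Big)\le2-\sqrt2.$$

Let $\alpha$ be the quantile function of $B_1$. By (5) and Jensen's inequality, for $0<\tau\le1$,
$$\frac1\tau\int_{1-\tau}^1\log\alpha\le\log\min\Big\{\frac34,\frac{75}{128\,\tau}\Big\}.$$
By Lemma 1(i) with $\beta(u)=\sqrt u$, it suffices to bound the right side by
$$\Psi(\tau):=\frac1\tau\int_{1-\tau}^1\log\sqrt u\,du=\frac12\int_0^1\log(1-\tau t)\,dt.$$
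The function $\Psi$ is decreasing and concave. The two terms of the minimum agree at $\tau_0=25/32$, where
$$\Psi(\tau_0)=-\tfrac12+\tfrac7{50}\log\tfrac{32}7>-0.2873>\log\tfrac34.$$
This settles the range $\tau\le\tau_0$.

On $[\tau_0,1]$, the function $\Psi(\tau)+\log\tau$ is concave. It exceeds $\log(75/128)$ at $\tau_0$ by the last display. It also does so at $1$, where it equals $-1/2$. Hence it exceeds $\log(75/128)$ on the whole interval. This proves part (a). $\square$

### 3.4 Part (b)

The case $V_1=0$ is trivial. Dividing bids by $V_1$, we may assume that $V_1=1$. Let $G(t)=\mathbb P(B_1\le t)$. We must show that $G(t)\ge t^2$ on $(0,1)$.

Define a measure on $(0,\infty)$ by $\mu(S)=\mathbb E\sum_ic_i\mathbf 1\{b_i\in S\}$, where the sum is over admitted contestants. Contestants with bids in $(0,t]$ have nonnegative expected payoffs, so
$$\int_{(0,t]}b\,d\mu\le G(t).\tag{6}$$
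In particular, $\mu$ is finite away from zero.

Fix $0<a<d$, and let $\mathcal E$ be the event $\{a\le B_2\le B_1<d\}$. Consider two unilateral deviations for contestants whose bids lie in $[a,d)$.

- *Moving down to $a$.* Only the winner can lose a prize, and only on $\mathcal E$.
- *Moving up to $d$.* No deviator loses a prize, and on $\mathcal E$ the runner-up gains one.

Neither deviation is profitable, so
$$\int_{[a,d)}(b-a)\,d\mu\le\mathbb P(\mathcal E)\le\int_{[a,d)}(d-b)\,d\mu.\tag{7}$$
For $a<t$, letting $d\downarrow t$ gives $\mu(\{t\})\le\mu([a,t))$. Letting $a\uparrow t$ then shows that $\mu$ has no atoms.

Thus $N(t)=-\mu([t,\infty))$ is continuous. Integration by parts in (7) gives
$$\frac{N(a)+N(d)}2\le\frac1{d-a}\int_a^dN\qquad(0<a<d).$$
This forces $N$ to be concave: otherwise it would lie strictly below its chord throughout the interior of some interval. Hence $\mu$ has a nonincreasing density $\rho$.

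By (6), $G(t)\ge\rho(t)t^2/2$. On the other hand, $c_i\ge1$ implies $\mathbb P(B_1\ge t)+\mathbb P(B_2\ge t)\le\mu([t,1])$. The left inequality of (7), with $a=t$ and $d>1$, now yields
$$1-G(t)\le\int_t^1\big(1-(b-t)\big)\rho(b)\,db\le\rho(t)\frac{1-t^2}2.$$
Combining the two bounds gives $t^2(1-G(t))\le(1-t^2)G(t)$, which is $G(t)\ge t^2$. $\square$

## 4. Cut-off contests and the proof of Theorem 2

Let $x(t)=F^{-1}(t)$, and let $y$ be the quantile of the cut-off, with $y=0$ when $m=n$. Given $y$, the admitted abilities are
$$x_y(z)=x\big(y+(1-y)z\big)$$
for $m$ independent uniform values of $z$. The expected prize of type $z$ is
$$W(z)=\sum_{j=1}^mV_j\binom{m-1}{j-1}(1-z)^{j-1}z^{m-j}.$$
The symmetric equilibrium [1, Theorem 1] is given by
$$g(q(z))=\int_0^zx_y(s)\,dW(s).\tag{8}$$
This is an equilibrium for every continuous $F$. Indeed, type $z$ imitating type $z'$ earns $W(0)+\int_0^{z'}(1-x_y(s)/x_y(z))\,dW(s)$, which is maximized at $z'=z$.

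The next lemma extends [1, Proposition 3] to nonlinear costs.

**Lemma 3.** If $\log g$ is concave, then winner-take-all maximizes $\mathbb EM$ for every $F$, $m$ and $y$.

*Proof.* The derivative of $W$ is
$$W'(s)=\sum_{j<m}(V_j-V_{j+1})\binom{m-1}{j-1}(m-j)(1-s)^{j-1}s^{m-j-1}.$$
Thus $W'(s)/s^{m-2}$ and $R(s):=W(s)/s^{m-1}$ are polynomials in $(1-s)/s$ with nonnegative coefficients. Both are therefore nonincreasing. Since $x_y$ is nondecreasing, Chebyshev's integral inequality for the measure $d(s^{m-1})$ on $[0,z]$ gives
$$\int_0^zx_y\,dW\le R(z)\int_0^zx_y(s)\,d(s^{m-1}).$$
The last integral is (8) for winner-take-all. The highest type has distribution function $z^m$, and $\int_0^1R\,d(z^m)=\sum_{j\le m}V_j\le1$. Apply Lemma 1(ii) to $g^{-1}$ in the variable $u=z^m$. $\square$

*Proof of Theorem 2.* Let $X_{(3)}$ be the third highest ability. For $m=2$ and $V_1=1$, equation (8) gives $g(M)\ge X_{(3)}Z$, where $Z$ is the larger of the two uniform types. Since $X_{(3)}\to\bar x$ in probability, bounded convergence shows that the bound of Theorem 1(a) is attained in the limit.

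Without pre-selection, winner-take-all is best by Lemma 3. Let $T$ be the maximum of $n$ independent uniform variables. For every fixed $t_0<1$, equation (8) gives
$$x(t_0)\big(T^{n-1}-t_0^{n-1}\big)\le g(M)\le\bar x\,T^{n-1}.$$
As $T^{n-1}$ converges in distribution to a uniform variable, $\mathbb EM\to\int_0^1g^{-1}(\bar xz)\,dz$. This gives the stated ratio. $\square$

**Some hypothesis on $g$ is needed.** Take $\bar x=1$ and the convex cost with $g^{-1}(b)=\min(b,1/8)+\varepsilon b$. Use three finalists and prizes $(\frac12,\frac12,0)$. The highest bid converges to $T-T^2/2\ge T/2$, where $T$ is the maximum of three uniform variables. The distribution function of this limit is at most $8t^3$, which is less than $t^2$ on $(0,1/8)$. For small $\varepsilon$, this contest therefore strictly beats two finalists in the limit.

## 5. Proof of Theorem 3

Put $k_m(z)=(m-1)z^{m-2}(1-z^m)$. By (8) and Fubini's theorem,
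$$H_{n,m}=\mathbb E_y\int_0^1x_y(z)\,k_m(z)\,dz.\tag{9}$$
Quasi-regularity says that $x(t)=r(t)\,t/(1-t)$ with $r$ positive and nonincreasing. In particular $x(t)=O(1/(1-t))$, so all the values (9) are finite.

**Step 1: reduction to one elimination.** With $t=y+(1-y)z$, we have
$$x_y(z)\frac{1-z}z=r(t)\Big(1+\frac y{(1-y)z}\Big),$$
which is nonincreasing in $z$. So every truncated distribution is quasi-regular. By conditioning on the cut-off of the shortlist of size $m+1$, it suffices to prove $H_{n,n-1}>H_{n,n}$ for all $n\ge3$.

**Step 2: a single sign change.** For $m=n-1$, the cut-off has density $n(1-y)^{n-1}$. Changing variables from $y$ to $t$ in (9) gives
$$H_{n,n-1}-H_{n,n}=\int_0^1x(t)D(t)\,dt,$$
where
$$D(t)=n(1-t)^{n-1}\int_0^t\frac{k_{n-1}(z)}{(1-z)^n}\,dz-k_n(t).$$
Differentiation gives
$$\Big(\frac{D(t)}{(1-t)^{n-1}}\Big)'=\frac{nk_{n-1}-(1-t)k_n'-(n-1)k_n}{(1-t)^n}=\frac{t^{n-3}P(t)}{(1-t)^n},$$
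with
$$P(t)=(n-2)-(n-1)t-n(n-2)t^{n-1}+2(n-1)^2t^n-(n-1)^2t^{n+1}.$$
By Descartes' rule of signs, $P$ has at most three positive roots, counted with multiplicity. Since $P(1)=P'(1)=0$, it has at most one root in $(0,1)$. Also $P(0)>0$ and $D(0)=0$.

Hence either $D>0$ on $(0,1)$, and we are done, or $D$ changes sign exactly once, from positive to negative, at some $t_0$. In the second case $(r(t)-r(t_0))D(t)\ge0$, so
$$\int_0^1xD\ge r(t_0)J,\qquad J:=\int_0^1\frac t{1-t}D(t)\,dt.$$

**Step 3: $J>0$.** Put $m=n-1\ge2$ and $\sigma=\sum_{j=m}^{2m-2}1/j$. We evaluate (9) for $x(t)=\frac1{1-t}-1$, using
$$\int_0^1\frac{k_m(z)}{1-z}\,dz=(m-1)\sum_{j=m-1}^{2m-2}\frac1j,\qquad\int_0^1k_m=\frac m{2m-1},\qquad\mathbb E\frac1{1-y}=\frac{m+1}m.$$
This gives
$$J=\frac{m+1}m\big(1+(m-1)\sigma\big)-m\Big(\sigma+\frac1{2m-1}+\frac1{2m}\Big)-\frac1{4m^2-1}.$$
Simplifying,
$$mJ=\frac34-\sigma-\frac1{2(2m-1)}-\frac1{4(2m+1)}.$$
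By convexity of $1/t$,
$$\sigma\le\int_{m-1/2}^{2m-3/2}\frac{dt}t=\log\Big(2-\frac1{2m-1}\Big)\le\log2-\frac1{2(2m-1)}.$$
Therefore $mJ\ge\frac34-\log2-\frac1{20}>0$. $\square$

## 6. Proof of Theorem 4

By conditioning on the cut-off of the shortlist of size $m$, it suffices to prove $H_{n,2}\ge c_*H_{n,n}$ for all $F$ and $n\ge3$. Formula (9) makes sense for every nondecreasing $x\ge0$. By monotone convergence, we may assume that $x$ is bounded.

**Step 1: kernels.** Put $a=n-2$ and $\pi(t)=n(n-1)t^a(1-t)$. By (9),
$$H_{n,n}=\int_0^1x\,\pi\,v_n\,dt,\qquad v_n(t)=\frac1n\sum_{j=0}^{n-1}t^j.$$
For $m=2$, the cut-off has density $\frac12n(n-1)a\,y^{a-1}(1-y)^2$. The coefficient of $x(t)$ in (9) is then
$$\frac{n(n-1)a}2\int_0^ty^{a-1}\Big(2(1-t)-\frac{(1-t)^2}{1-y}\Big)dy.$$
Expanding $1/(1-y)$ gives $H_{n,2}=\int_0^1x\,\pi\,v_2\,dt$, where
$$v_2(t)=1-\frac{1-t}2\sum_{j\ge0}\frac a{a+j}\,t^j=\frac12+\frac12\,\mathbb E\,t^{\lceil aY\rceil}.$$
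Here $Y$ has density $(1+y)^{-2}$ on $(0,\infty)$, so that $\mathbb P(\lceil aY\rceil>j)=a/(a+j)$.

**Step 2: comparison with the limiting kernels.** Let $s=-a\log t$. We claim that
$$v_2(t)\ge\frac{1-t}2+t\,u_2(s),\qquad v_n(t)\le\frac{1-t}2+t\,u_\infty(s).\tag{10}$$
The first inequality follows from $\lceil aY\rceil\le aY+1$.

For the second, let $f(y)=t^y$. Convexity gives $v_n(t)\le\frac1n\big(1+\int_{1/2}^{a+3/2}f\big)$, while $t\,u_\infty(s)=\frac1a\int_1^{a+1}f$. So it suffices to show that $\int f\,d\nu\ge0$ for the signed measure
$$\nu=\Big(\frac12-\frac1n\Big)\delta_0-\frac12\delta_1+\frac1a\,\mathrm{Leb}_{[1,\,a+1]}-\frac1n\,\mathrm{Leb}_{[1/2,\,a+3/2]}.$$
Direct calculation gives
$$\int d\nu=\int y\,d\nu=0,\qquad\int y^2\,d\nu=\frac{2a^2+3a-1}{12(a+2)}>0.$$
The measure $\nu$ has signs $+,-,+,-$ on the four intervals separated by the points $\frac12$, $1$ and $a+1$.

Let $L$ be the quadratic that interpolates $f$ at these three points. Since $f'''<0$, the difference $f-L$ has the same sign pattern as $\nu$. Since $f''>0$, the leading coefficient of $L$ is positive. Hence $\int f\,d\nu\ge\int L\,d\nu>0$, which proves (10).

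**Step 3: the bound.** Since $c_*\le1$, (10) gives
$$v_2(t)-c_*v_n(t)\ge t\big(u_2(s)-c_*u_\infty(s)\big).$$
Substituting $t=e^{-s/a}$, we obtain
$$H_{n,2}-c_*H_{n,n}\ge\int_0^\infty\omega(s)\,se^{-s}\big(u_2(s)-c_*u_\infty(s)\big)\,ds,$$
where
$$\omega(s)=\frac{n(n-1)}a\,x(e^{-s/a})\,e^{-2s/a}\,\frac{1-e^{-s/a}}s.$$
The weight $\omega$ is nonnegative and nonincreasing, and it tends to zero. It is therefore a positive mixture of indicators of intervals $(0,r)$. By the definition of $c_*$, each indicator contributes a nonnegative integral. This proves the bound.

**Step 4: sharpness.** Fix $r>0$ and take $x(t)=\mathbf 1\{t>e^{-r/a}\}$. As $n\to\infty$, we have $v_2\to u_2$ and $v_n\to u_\infty$ in the variable $s$, and the density $\pi(t)\,|dt/ds|$ converges to $se^{-s}$. All three convergences are bounded on $(0,r)$. Thus $H_{n,2}/H_{n,n}$ tends to the ratio at $r$ in the definition of $c_*$.

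For each $n$ the kernels are bounded. Approximating the step function in $L^1$ by smooth quantile functions with positive derivative therefore changes the ratio arbitrarily little. Taking the infimum over $r$ completes the proof. $\square$
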